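\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\heading}[1]{\medskip\par\noindent{\bf #1}}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\SCO}{SCO}
\DeclareMathOperator{\VC}{VC}
\DeclareMathOperator{\sr}{sr}

\title{The dimension of reductions from classification\\ to convex optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
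We show that the SCO-dimension of a concept class can be far above its VC
dimension and far below its sign rank. This settles three questions of
Chornomaz, Moran, and Waknine. The \emph{SCO-dimension} is the least $d$ such
that the class can be learned by minimizing the expectation of a convex loss
in $\R^d$; both the loss and the rule that turns a minimizer into a hypothesis
are arbitrary. For $N$ concepts on $N$ points, we find classes of VC dimension
at most $k$ and SCO-dimension at least $N^{1-1/k-3/k^2}$, where the term $1/k$
is optimal, and classes of bounded SCO-dimension and sign rank $N^{1-\eps}$.
The lower bounds rest on a selection lemma for gradients and on expansion
properties of the class. We also extend Forster's spectral bound from
half-spaces to all convex losses. In particular, parities of $m$ bits require
dimension $\Omega(2^{m/2})$, and the lines of a projective plane of order $q$
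require dimension $\Omega(\sqrt q)$.
\end{abstract}

\section{Introduction}

\heading{Convex reductions.}
A standard way to solve a classification problem is to replace the number of
mistakes by a convex loss and to minimize this loss. Chornomaz, Moran, and
Waknine~\cite{CMW25a} studied how many real variables such a method needs. We
start with their definition.

A \emph{concept class} on a set $X$ is a nonempty set
$C\subseteq\{-1,1\}^X$. Unless stated otherwise, $X$ is finite. The elements
of $Z:=X\times\{-1,1\}$ are \emph{examples}. We identify a concept $c\in C$
with its graph, so $z\in c$ means that $z=(x,c(x))$ for some $x$. A
probability distribution $D$ on $Z$ is \emph{realizable} if it is supported on
some $c\in C$. The \emph{error} of a \emph{hypothesis}
$h\colon X\to\{-1,1\}$ is $\err_D(h):=\Pr_{(x,y)\sim D}[h(x)\ne y]$.

A \emph{convex reduction} of $C$ in dimension $d$ consists of

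(i) a nonempty convex set $W\subseteq\R^d$,

(ii) a convex function $f_z\colon W\to[0,\infty)$ for every $z\in Z$,

(iii) a hypothesis $h_w$ for every $w\in W$, and

(iv) numbers $\alpha>0$ and $\beta<1/2$.

\noindent
Writing $f_D:=\E_{z\sim D}f_z$, we require that for every realizable $D$ and
every $w\in W$,
$$
f_D(w)\le\inf_W f_D+\alpha\quad\Longrightarrow\quad\err_D(h_w)\le\beta .
$$
The \emph{SCO-dimension} $\SCO(C)$ is the least dimension of a convex
reduction of $C$ (the letters stand for stochastic convex optimization). Note
that $\alpha$ and $1/2-\beta$ may be arbitrarily small, the losses need not be
bounded or Lipschitz, and the map $w\mapsto h_w$ is unrestricted.

\heading{VC dimension and sign rank.}
The \emph{VC dimension} $\VC(C)$ is the largest size of a \emph{shattered}
subset of $X$, that is, of a subset on which $C$ attains all sign patterns.
The \emph{sign matrix} of $C$ is $(c(x))_{c\in C,\,x\in X}$, and the
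\emph{sign rank} $\sr(C)$ is the least rank of a real matrix with these signs.
By an \emph{$N\times N$ class} we mean a class of at most $N$ concepts on $N$
points.

It is proved in~\cite{CMW25a} that
\begin{equation}\label{EqKnown}
\max\{\VC(C),\VC^*(C)-1\}\le\SCO(C)\le\sr(C),
\end{equation}
where $\VC^*$ is the VC dimension of the transposed matrix. The two ends
of~\eqref{EqKnown} can be far apart~\cite{AHW87,BES02,AMY16}, and
\cite[Section~2.3]{CMW25a} leaves three questions open. Is the SCO-dimension
bounded from above by a function of the VC dimension? Can it be substantially
smaller than the sign rank? Is it bounded from below by an (unbounded)
function of the sign rank?

The same authors~\cite{CMW25b} later refined the lower bound
in~\eqref{EqKnown} using a topological invariant, the spherical dimension.
Such invariants are at most polylogarithmic for $N\times N$ classes; see the
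discussion in~\cite{BJ26}. Feldman, Perkins, and Vempala~\cite{FPV15} and
Feldman, Guzm\'an, and Vempala~\cite{FGV17} derived lower bounds for convex
relaxations from lower bounds for statistical queries. These bounds depend on
the ratio between the accuracy and the range or the Lipschitz constant of the
losses, and so they do not apply to the SCO-dimension. Bindua et
al.~\cite{BHKR26} separated the VC dimension from the approximate sign rank,
another parameter from~\cite{CMW25a}, which concerns half-spaces only. We are
not aware of an earlier lower bound on the SCO-dimension of $N\times N$
classes that is more than polylogarithmic in $N$.

Our main result gives a negative answer to the first question.

\begin{theorem}\label{ThmMain}
For every $k\ge3$ and every sufficiently large $N$ there is an $N\times N$
class $C$ with $\VC(C)\le k$ and
$$
\SCO(C)\ge N^{1-1/k-3/k^2}.
$$
\end{theorem}

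The term $1/k$ cannot be improved. Indeed, Alon, Moran, and
Yehudayoff~\cite{AMY16} showed that for fixed $k\ge2$, an $N\times N$ class of
VC dimension $k$ has sign rank $O(N^{1-1/k})$, and \eqref{EqKnown} applies.
The classes in Theorem~\ref{ThmMain} are random. The proof also shows that
almost every $N\times N$ sign matrix has SCO-dimension $\Omega(N/\log^5N)$.

\heading{Explicit classes.}
Forster~\cite{For02} proved that the sign rank of a class with sign matrix $M$
is at least $\sqrt{|C||X|}/\|M\|$, where $\|M\|$ is the spectral norm. Up to a
constant factor, no convex loss does better. We also treat finite projective
planes, where a line is regarded as the concept equal to $1$ exactly on its
points.

\begin{theorem}\label{ThmExplicit}
{\rm(a)} Every class $C$ on $X$ with sign matrix $M$ satisfies
$$
\SCO(C)\ge\frac{\sqrt{|C||X|}}{5\|M\|}-1 .
$$
{\rm(b)} The lines of a projective plane of order $q$ form a class of VC
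dimension $2$ and SCO-dimension at least $\sqrt q/5-1$.
\end{theorem}

The parities of $m$ bits form a Hadamard matrix, so by part~(a) they need
dimension at least $2^{m/2}/5-1$, whereas \eqref{EqKnown} gives only $m$. In
part~(b), the number $2$ is the least possible, since finite classes of VC
dimension $1$ have sign rank at most $3$~\cite{AHW87}. A convex reduction of a
class is also a convex reduction of every subclass on every subset of the
domain. Applying part~(b) to finite subplanes, we thus get an infinite
example.

\begin{corollary}
The lines of the projective plane over the algebraic closure of $\mathbb F_2$
form a class of VC dimension $2$ that has no convex reduction in any finite
dimension.
\end{corollary}

Incidences over the reals behave in the opposite way. They show that the
answer to the second question is yes and the answer to the third one is no.

\begin{theorem}\label{ThmGap}
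For every $\eps\in(0,1)$ there are infinitely many $N$ and $N\times N$ classes
$C$ with $\SCO(C)=O(\eps^{-3})$ and $\sr(C)\ge N^{1-\eps}$. There are also
$N\times N$ classes with $\SCO(C)\le6$ and $\sr(C)=\Omega(N^{1/3}/\log N)$. In
both cases the reduction exists with any prescribed $\beta>0$.
\end{theorem}

Both lower bounds come from one selection lemma. It picks a point of $W$ at
which suitably weighted gradients surround the origin, while the gradients
belonging to any single concept do not. Expansion then yields a contradiction.
The technique of playing a selection lemma against the expansion of a
projective plane, so that one point falls into the convex hulls of many lines,
is due to Tancer~\cite{Tan10}, who used it for nerves of convex sets. Lines
over a finite field were used by Feldman~\cite{Fel17} as a hard class for
statistical queries.

Section~\ref{SecExplicit} contains the selection lemma and the proof of
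Theorem~\ref{ThmExplicit}. Theorems~\ref{ThmMain} and~\ref{ThmGap} are proved
in Sections~\ref{SecMain} and~\ref{SecGap}, respectively.

\section{Proof of the bounds for explicit classes}\label{SecExplicit}

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_F$ for the Frobenius
norm. Let $N:=|X|$, and let $\Delta$ be the simplex of probability vectors on
$X$. In the following lemma, $\Phi$ should be viewed as a rule for choosing
weights. We will use two different rules.

\begin{lemma}[Selection lemma]\label{LemSel}
Let $n:=\SCO(C)+1$, and let $\G:=(\R^n)^Z$. There is $\gamma>0$ such that for
every continuous map $\Phi\colon\Delta\times\G\to\Delta$ there are
$\mu\in\Delta$ and $G=(G_z)_{z\in Z}\in\G$ satisfying

{\rm(i)} $\Phi(\mu,G)=\mu$,

{\rm(ii)} $\sum_{(x,y)\in Z}\mu_xG_{(x,y)}=0$, and

{\rm(iii)} for every $c\in C$, the set $\conv\{G_z:z\in c\}$ has distance at
least $\gamma$ from the origin.
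\end{lemma}

We postpone the proof to the end of the section. For $G\in\G$ and $c\in C$,
let $v_c=v_c(G)$ be the point of $\conv\{G_z:z\in c\}$ nearest to the origin.
It depends continuously on $G$. If (iii) holds, then
\begin{equation}\label{EqSep}
\ip{v_c}{G_z}\ge|v_c|^2\ge\gamma|v_c|\ge\gamma^2\qquad\text{for all }z\in c .
\end{equation}

Both parts of Theorem~\ref{ThmExplicit} follow from a bound in terms of
expansion. Let $U$ be the uniform distribution on $Z$.

\begin{theorem}\label{ThmExp}
Suppose that $\lambda>0$ and that realizable distributions $D_1,\dots,D_m$
satisfy
\begin{equation}\label{EqExp}
\frac1m\sum_{i=1}^m\bigl(\E_{D_i}\varphi-\E_U\varphi\bigr)^2
\le\lambda^2\,\E_U\varphi^2
\qquad\text{for every }\varphi\colon Z\to\R .
\end{equation}
Then $\SCO(C)\ge1/(5\lambda)-1$.
\end{theorem}

\begin{proof}
Let $n$ and $\gamma$ be as in Lemma~\ref{LemSel}. We choose the weights so as
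to reach a regularized version of Forster's isotropic position~\cite{For02}.
For $\mu\in\Delta$ and $G\in\G$ we set
$$
S_z:=G_zG_z^T+\gamma^2I,\quad
Q:=\sum_{(x,y)\in Z}\mu_x^2S_{(x,y)},\quad
t_x:=\tr\bigl(Q^{-1}(S_{(x,1)}+S_{(x,-1)})\bigr).
$$
The matrix $Q$ is positive definite, and $t_x>0$. Let $\Phi(\mu,G)$ be the
probability vector proportional to $(t_x^{-1/2})_{x\in X}$. This map is
continuous, and we fix $\mu$ and $G$ given by the lemma. By~(i), all $\mu_x$
are positive and $\mu_x^2t_x$ does not depend on $x$. Since
$\sum_x\mu_x^2t_x=\tr I=n$, we have $\mu_x^2t_x=n/N$.

For $z=(x,y)$ we define
$$
u_z:=\sqrt{N/n}\;\mu_xQ^{-1/2}G_z,\qquad
H_z:=(N/n)\,\mu_x^2\,Q^{-1/2}S_zQ^{-1/2}.
$$
Then $\E_Uu_z=0$ by~(ii), $\E_UH_z=I/(2n)$, and
$\tr H_{(x,1)}+\tr H_{(x,-1)}=1$. Both $H_z$ and $H_z-u_zu_z^T$ are positive
semidefinite. Hence $|u_z|^2$ and $\|H_z\|_F^2$ are at most $\tr H_z\le1$, and
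\begin{equation}\label{EqHalf}
\E_U|u_z|^2\le\tfrac12,\qquad\E_U\|H_z\|_F^2\le\tfrac12 .
\end{equation}

Let $D$ be a distribution supported on a concept $c$, and let $e$ be the unit
vector in the direction of $Q^{1/2}v_c$. For $z\in c$, \eqref{EqSep} gives
$\ip{v_c}{G_z}>0$ and $v_c^TS_zv_c\le2\ip{v_c}{G_z}^2$. Therefore
$0<\ip e{u_z}\le1$ and
$$
e^TH_ze\le2\ip e{u_z}^2\le2\ip e{u_z}.
$$
Taking the expectation over $D$, we obtain
$$
\frac1{2n}-\|\E_DH_z-\E_UH_z\|_F\le e^T(\E_DH_z)e
\le2\,|\E_Du_z-\E_Uu_z| .
$$
Now we average over $D=D_1,\dots,D_m$. We apply~\eqref{EqExp} to each
coordinate of $u_z$ and each entry of $H_z$. By the Cauchy--Schwarz inequality
and~\eqref{EqHalf}, each of the two norms above has average at most
$\lambda/\sqrt2$. Thus $1/(2n)\le3\lambda/\sqrt2$, and so $n\ge1/(5\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmExplicit}]
(a) For $c\in C$ let $D_c$ be the uniform distribution on $c$. Given
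$\varphi$, we set $\psi(x):=(\varphi(x,1)-\varphi(x,-1))/2$. Then
$\E_{D_c}\varphi-\E_U\varphi=(M\psi)_c/N$ and $|\psi|^2\le N\,\E_U\varphi^2$.
So \eqref{EqExp} holds with $\lambda=\|M\|/\sqrt{|C|N}$.

(b) Any two points are shattered. No three are, since no line contains exactly
two of three collinear points.

The plane has $N=q^2+q+1$ points and $N$ lines. For a line $\ell$, let
$D_\ell$ give probability $1/(2(q+1))$ to each $(x,1)$ with $x\in\ell$, and
$1/(2q^2)$ to each $(x,-1)$ with $x\notin\ell$. Given $\varphi$, let
$\varphi_\pm$ be the function $x\mapsto\varphi(x,\pm1)$ minus its mean on $X$.
Then
$$
\E_{D_\ell}\varphi-\E_U\varphi=\sum_{x\in\ell}\psi(x),\qquad\text{where}\quad
\psi:=\frac{\varphi_+}{2(q+1)}-\frac{\varphi_-}{2q^2}.
$$
We use the expansion of the plane in its spectral form (see~\cite{Alo86}).
Each point lies on $q+1$ lines, each pair of points lies on one line, and
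$\psi$ has mean zero. Together with $q^2\ge q+1$, this gives
$$
\sum_\ell\Bigl(\sum_{x\in\ell}\psi(x)\Bigr)^2=q|\psi|^2
\le\frac{q\,(|\varphi_+|^2+|\varphi_-|^2)}{2(q+1)^2}
\le\frac Nq\,\E_U\varphi^2 .
$$
So \eqref{EqExp} holds with $\lambda=q^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LemSel}]
We fix a convex reduction in dimension $d=n-1$. We first replace it by
continuous data, and then we find a fixed point.

We may assume that $W$ has nonempty interior in $\R^d$; otherwise the
dimension would not be the least possible. By convexity,
$\opt(D):=\inf_Wf_D$ is also the infimum over the interior of $W$. For every
realizable $D$ we pick an interior point $w_D$ with
$f_D(w_D)<\opt(D)+\alpha/4$. Given $t\in(0,1)$, every distribution $D'$ close
enough to $D$ satisfies $D'\ge(1-t)D$ pointwise. The losses are nonnegative,
so $\opt(D')\ge(1-t)\opt(D)$. It follows that
$f_{D'}(w_D)<\opt(D')+\alpha/4$ for all $D'$ in a neighborhood of $D$. The
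realizable distributions form a compact set, and so finitely many such
neighborhoods cover it. Let $K$ be the convex hull of the corresponding points
$w_D$. It is a compact subset of the interior of $W$, and
\begin{equation}\label{EqK}
\min_Kf_D\le\opt(D)+\alpha/4\qquad\text{for every realizable }D .
\end{equation}

The functions $f_z$ are continuous on the interior of $W$. Convolution with a
smooth probability density of small support yields smooth convex functions
$\tilde f_z$ on a neighborhood of $K$ with $|\tilde f_z-f_z|\le\alpha/8$ on
$K$. Let $g_z:=\nabla\tilde f_z$. Next we choose $\rho>0$ such that each $f_z$
changes by at most $\alpha/4$ between points of $K$ at distance at most
$\rho$. We take a finite set $F\subseteq K$ and a continuous partition of
unity $(\theta_u)_{u\in F}$ on $K$ such that $\theta_u(w)>0$ implies
$|w-u|\le\rho$. We set
$$
\eta_{(x,y)}(w):=y\sum_{u\in F}\theta_u(w)h_u(x),\qquad
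\delta:=\min\{\alpha/4,\,1-2\beta\}.
$$

We claim that for every realizable $D$ and every $w\in K$,
\begin{equation}\label{EqClaim}
\ip{\E_Dg_z(w)}{w'-w}\ge-\delta\ \text{ for all }w'\in K
\quad\Longrightarrow\quad\E_D\eta_z(w)\ge\delta .
\end{equation}
Indeed, by convexity the assumption implies that $w$ minimizes
$\E_D\tilde f_z$ on $K$ up to $\alpha/4$. Hence it minimizes $f_D$ on $K$ up
to $\alpha/2$. By~\eqref{EqK} and the choice of $\rho$, every $u\in F$ with
$\theta_u(w)>0$ has $f_D(u)\le\opt(D)+\alpha$. For these $u$ we get
$\E_D[y\,h_u(x)]=1-2\err_D(h_u)\ge1-2\beta$, and \eqref{EqClaim} follows.

Now let $\gamma:=\delta/(1+\diam K)$. For $w\in K$ and $\mu\in\Delta$ we
define
$$
\bar g(w,\mu):=\frac12\sum_{(x,y)\in Z}\mu_xg_{(x,y)}(w),\qquad
G_z(w,\mu):=\bigl(g_z(w)-\bar g(w,\mu),\ \eta_z(w)\bigr)\in\R^n .
$$
Since $\eta_{(x,1)}=-\eta_{(x,-1)}$, condition~(ii) holds for all $w$ and
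$\mu$. Let $\pi$ be the nearest-point projection onto $K$. Given $\Phi$,
Brouwer's theorem provides a fixed point $(w,\mu)$ of the map
$$
K\times\Delta\to K\times\Delta,\qquad
(w,\mu)\mapsto\bigl(\pi(w-\bar g(w,\mu)),\ \Phi(\mu,G(w,\mu))\bigr).
$$
Then (i) holds for $G:=G(w,\mu)$, and $\ip{\bar g(w,\mu)}{w'-w}\ge0$ for all
$w'\in K$. If (iii) failed, there would be a realizable $D$ with
$|\E_DG_z|<\gamma$. The first $d$ coordinates give
$\ip{\E_Dg_z(w)}{w'-w}\ge-\gamma\diam K\ge-\delta$ for all $w'\in K$.
By~\eqref{EqClaim}, the last coordinate of $\E_DG_z$ is then at least
$\delta\ge\gamma$, a contradiction.
\end{proof}

\section{Proof of the main result}\label{SecMain}

Let $X=[N]:=\{1,\dots,N\}$ and $0<p\le1/2$. The \emph{random class} $C(N,p)$
consists of concepts $c_1,\dots,c_N$, where the values $c_i(x)$ are
independent and each equals $1$ with probability $p$. The main step is the
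following bound.

\begin{theorem}\label{ThmRandom}
There is an absolute constant $a>0$ such that, with probability tending to $1$
as $N\to\infty$ (uniformly in $p$),
$$
\SCO(C(N,p))\ge\frac{a\,pN}{\log^5N}-1 .
$$
\end{theorem}

The corresponding statements for the sign rank are proved by counting sign
patterns of polynomials~\cite{AFR85,BES02,AMY16}. This is not directly
available here, because convex functions form an infinite-dimensional family.
Instead, we extract from a reduction a matrix of low rank with some prescribed
signs, and we approximate such matrices at all scales.

Let $\T_n$ be the set of real $N\times N$ matrices of rank at most $n$ in
which every row and every column has $\ell_1$-norm at most $1$. The
\emph{mass} of a set of entries is the sum of their absolute values.

\begin{lemma}\label{LemScale}
Let $C=\{c_1,\dots,c_N\}$ be a class on $[N]$ (repetitions are allowed), and
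let $n\ge\SCO(C)+1$. Then there are $y\in\{-1,1\}$ and $T\in\T_n$ such that
$T_{ix}\ge0$ whenever $c_i(x)=y$, and the negative entries of $T$ have mass at
least $N/4$.
\end{lemma}

\begin{proof}
We may assume that $n=\SCO(C)+1$. This time the weights are those of
Sinkhorn's matrix scaling~\cite{Sin64}. Let $\gamma$ be as in
Lemma~\ref{LemSel}. For $\mu\in\Delta$ and $G\in\G$ we write $v_i:=v_{c_i}(G)$
and set
$$
a_{ix}:=\max\bigl\{\gamma^2,\
|\ip{v_i}{G_{(x,1)}}|+|\ip{v_i}{G_{(x,-1)}}|\bigr\},\quad
r_i:=\sum_x\mu_xa_{ix},\quad t_x:=\sum_i\frac{a_{ix}}{r_i}.
$$
These numbers are positive and continuous in $(\mu,G)$. Let $\Phi(\mu,G)$ be
the probability vector proportional to $(1/t_x)_{x\in X}$, and fix $\mu$ and
$G$ given by the lemma. By~(i), $\mu_xt_x$ does not depend on $x$. Since
$\sum_x\mu_xt_x=N$, the matrix $(\mu_xa_{ix}/r_i)$ is doubly stochastic.

For $y\in\{-1,1\}$ we define $T^y_{ix}:=\mu_x\ip{v_i}{G_{(x,y)}}/r_i$.
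By~\eqref{EqSep}, $T^y_{ix}>0$ whenever $c_i(x)=y$, and $a_{ix}$ equals the
second term of the maximum. Thus $|T^1_{ix}|+|T^{-1}_{ix}|=\mu_xa_{ix}/r_i$.
So both matrices belong to $\T_n$, and together they have mass $N$. By~(ii),
the sum of all their entries is zero. Hence their negative entries have mass
$N/2$, and one of the two matrices carries at least half of it.
\end{proof}

Let $L:=\lceil\log_2N\rceil$. The next lemma is proved at the end of the
section.

\begin{lemma}\label{LemNet}
There is an absolute constant $A\ge1$ such that the following holds for all
large $N$ and $1\le n\le N$. To every $T\in\T_n$ and every $j=0,\dots,L+4$ one
can assign a triple $\tau_j(T)=(I_j,J_j,T_j)$, where $I_j,J_j\subseteq[N]$ and
$T_j\in\T_n$, so that

{\rm(i)} $I_0\supseteq I_1\supseteq\cdots$,
$J_0\supseteq J_1\supseteq\cdots$, and $|I_j|,|J_j|\ge N-jN/(100L)$,

{\rm(ii)} $|T_{ix}-(T_j)_{ix}|\le2^{-j}$ for all $(i,x)\in I_j\times J_j$, and

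{\rm(iii)} the set $\Net_j:=\{\tau_j(T):T\in\T_n\}$ satisfies
$\ln|\Net_j|\le A(NL^3+2^jnL^4)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{ThmRandom}]
Let $n:=\lfloor pN/(10^4AL^5)\rfloor$. It suffices to show that
$\SCO(C(N,p))\ge n$ with probability tending to $1$, and we may assume that
$n\ge1$. Suppose that $\SCO(C(N,p))+1\le n$, and take $y$ and $T$ from
Lemma~\ref{LemScale}. We discard three kinds of entries of $T$.

First, we discard the entries outside $I_{L+4}\times J_{L+4}$. They lie in at
most $N/50$ rows and $N/50$ columns, so their mass is at most $N/25$. Second,
we discard the entries of absolute value at most $2^{-L-3}$. Their mass is at
most $N/8$. Third, we discard the entries of absolute value at least $50n/N$.
The bounds on the rows and columns give $\|T\|\le1$ (Schur's test), and thus
$\|T\|_F^2\le n$. So these entries have mass at most $N/50$.

The remaining negative entries have mass at least
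$(\frac14-\frac1{25}-\frac18-\frac1{50})N\ge N/16$. Their absolute values lie
in the intervals $(2^{1-j},2^{2-j}]$ with $2\le j\le L+4$. One of these at
most $2L$ intervals accounts for mass at least $N/(32L)$. For this $j$, at
least $2^jN/(128L)$ entries in $I_j\times J_j$ are smaller than $-2^{1-j}$.
Moreover $2^{1-j}<50n/N$, that is,
\begin{equation}\label{EqScale}
N<25\cdot2^jn .
\end{equation}

For a triple $\tau=(I,J,T')\in\Net_j$ let
$$
\Gamma_j(\tau):=\{(i,x)\in I\times J:T'_{ix}<-2^{-j}\}.
$$
By Lemma~\ref{LemNet}(ii), the set $\Gamma_j(\tau_j(T))$ contains the
positions of all the entries just found, and $T$ is negative everywhere on it.
So we have obtained $y$, an index $j$ satisfying~\eqref{EqScale}, and
$\tau\in\Net_j$ such that $|\Gamma_j(\tau)|\ge2^jN/(128L)$ and $c_i(x)\ne y$
for all $(i,x)\in\Gamma_j(\tau)$.

The sets $\Net_j$ do not depend on the random class. For fixed $y$, $j$, and
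$\tau$, the last event has probability at most $\exp(-p\,2^jN/(128L))$,
because each $c_i(x)$ equals $y$ with probability at least $p$.
By~\eqref{EqScale} and the choice of $n$,
$$
\ln|\Net_j|\le26A\,2^jnL^4\le\frac{p\,2^jN}{256L}.
$$
Hence the total probability is at most $2(L+3)\exp(-pN/(256L))$. This tends to
$0$, since $n\ge1$ implies $pN\ge10^4L^5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
We bound the VC dimension by a first-moment computation as
in~\cite{BES02,AMY16}. Since $k^2(k+2)<(k+1)(k^2+k+2)$, we can fix $\eps$ with
$$
\frac{(k+2)(k+3)}{(k+1)(k^2+k+2)}<\eps<\frac{k+3}{k^2}.
$$
Let $p:=N^{-\eps}$ and $C:=C(N,p)$. If $k+1$ points are shattered, then every
pattern on them with at most two values $-1$ appears in some concept. There
are $1+(k+1)+\binom{k+1}2$ such patterns, and together they contain
$(k+1)(k^2+k+2)/2$ values $1$. The number of points and patterns together is
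$(k+2)(k+3)/2$. Thus
$$
\Pr[\VC(C)>k]\le N^{(k+2)(k+3)/2}\,p^{(k+1)(k^2+k+2)/2}\to0 .
$$
By Theorem~\ref{ThmRandom}, with probability tending to $1$ we also have
$\SCO(C)\ge aN^{1-\eps}/\log^5N-1$. This exceeds $N^{1-1/k-3/k^2}$ for large
$N$.
\end{proof}

For Lemma~\ref{LemNet} we need the Johnson--Lindenstrauss lemma~\cite{JL84} in
its usual form for inner products.

\begin{theorem}[Johnson and Lindenstrauss]\label{ThmJL}
Let $0<\eps\le1$ and $s\ge2$, and let $b_1,\dots,b_s$ be vectors of squared
length at most $R$ in a Euclidean space. Then there are
$b'_1,\dots,b'_s\in\R^m$, where $m=O(\eps^{-2}\log s)$, such that
$|\ip{b'_i}{b'_j}-\ip{b_i}{b_j}|\le\eps R$ for all $i,j\in[s]$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{LemNet}]
We set $\tau_0(T):=([N],[N],0)$. Suppose that $\tau_j$ has been defined, where
$j\le L+3$. Let $\theta:=2^{-j}$, so that $\theta\ge1/(16N)$. Consider
$T\in\T_n$ with $\tau_j(T)=(I,J,T')$, and let $Y$ be the restriction of $T-T'$
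to $I\times J$.

The matrix $Y$ has rank at most $2n$, mass at most $2N$, and entries of
absolute value at most $\theta$. Hence $\|Y\|_F^2\le2N\theta$, and the sum of
its singular values is at most $2\sqrt{nN\theta}$. The singular value
decomposition yields vectors $a_i$ and $b_x$ with
$$
Y_{ix}=\ip{a_i}{b_x},\qquad
\sum_{i\in I}|a_i|^2=\sum_{x\in J}|b_x|^2\le2\sqrt{nN\theta}.
$$
Let $R:=200L\sqrt{n\theta/N}$. Let $I'\subseteq I$ and $J'\subseteq J$ consist
of the indices whose vectors have squared length at most $R$. At most
$N/(100L)$ indices are removed from each of $I$ and $J$.

We apply Theorem~\ref{ThmJL} to the remaining vectors with
$\eps:=\min\{1,\theta/(8R)\}$. We get vectors of squared length at most
$2R\le400L$ in a space of dimension
$$
m=O\bigl(L(1+R^2/\theta^2)\bigr)=O\bigl(L+2^jnL^3/N\bigr)=O(NL^3),
$$
and the inner products change by at most $\theta/8$. We use the same $m$ for
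all $T$. Next we round all coordinates to multiples of $N^{-5}$. For large $N$
this moves each vector by at most $N^{-4}$, and so it changes the inner
products by at most another $\theta/8$. The rounded vectors $\hat a_i$ and
$\hat b_x$ satisfy
$$
|T_{ix}-T'_{ix}-\ip{\hat a_i}{\hat b_x}|\le\theta/4
\qquad\text{for }(i,x)\in I'\times J'.
$$

The \emph{code} of $T$ consists of $\tau_j(T)$, the sets $I'$ and $J'$, and
the rounded vectors. Two matrices with the same code differ by at most
$\theta/2$ on $I'\times J'$. For every code that occurs we fix one matrix
$T''\in\T_n$ with this code, and we set $\tau_{j+1}(T):=(I',J',T'')$ for all
$T$ with this code. Then (i) and (ii) hold. Each of the at most $2Nm$ rounded
coordinates has $N^{O(1)}$ possible values, and therefore
$$
\ln|\Net_{j+1}|\le\ln|\Net_j|+2N+O(NmL)
\le\ln|\Net_j|+O(NL^2+2^jnL^4).
$$
Summing these inequalities gives~(iii).
\end{proof}

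\section{Proof of the gap between SCO-dimension and sign rank}\label{SecGap}

The reductions in this section identify a correct hypothesis from two rounds
of exact averages, where the second round may depend on the outcome of the
first one. Statistics defined in two such stages also appear in the theory of
property elicitation; see~\cite{FK21}. We need to merge the rounds into a
single convex problem, even though the dependence is not continuous.

\begin{lemma}\label{LemTwo}
Let $\varphi\colon Z\to\R^a$ be a map, and let $\psi_u\colon Z\to\R^b$ be a
map for every $u\in\R^a$. Suppose that for all $u\in\R^a$ and $u'\in\R^b$, one
hypothesis has error zero under all realizable $D$ with $\E_D\varphi=u$ and
$\E_D\psi_u=u'$. Then for every $\beta\in(0,1/2)$, the class $C$ has a convex
reduction with this $\beta$ in dimension $a+(a+1)b$.
\end{lemma}

We prove the lemma after the theorem. We also use the following consequence of
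Warren's bound on sign patterns~\cite{AFR85,AMY16}: the number of $N\times N$
sign matrices of sign rank at most $s$ is $2^{O(sN\log N)}$.

\begin{proof}[Proof of Theorem~\ref{ThmGap}]
Hatami et al.~\cite{HHPTZ22} observed that this count gives large sign rank
for subgraphs of point-line incidence graphs. We use their construction in
higher dimension, with a point set that avoids flats as in the work of Brass
and Knauer~\cite{BK03}.

Let $r:=\lfloor2/\eps\rfloor+1$, let $m$ be large, and let $N:=m^r$. We first
find a set $X$ of $N$ points of the grid $[m]^{4r}$ such that
\begin{equation}\label{EqEvasive}
\text{every flat of dimension at most $2r$ contains at most $4r+2$ points of $X$.}
\end{equation}
We pick the points independently and uniformly. They are distinct with
probability at least $1-m^{-2r}$. If $4r+3$ of them lie in a flat of dimension
at most $2r$, then $2r+2$ of these lie in the affine hull of the other $2r+1$.
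Such a hull contains at most $m^{2r}$ grid points. So \eqref{EqEvasive} fails
with probability at most $N^{4r+3}m^{-2r(2r+2)}=m^{-r}$, and $X$ exists.

Inner products of points of $X$ belong to $[4rm^2]$. Hence there is $t$ such
that the set $P:=\{(v,x)\in X\times X:\ip vx=t\}$ has at least $N^2/(4rm^2)$
elements. Every $P'\subseteq P$ defines concepts $c_v$, $v\in X$, where
$c_v(x)=1$ exactly if $(v,x)\in P'$. This gives $2^{|P|}$ different sign
matrices. By the count above, one of them has sign rank
$\Omega(N^{1-2/r}/(r\log N))$, which exceeds $N^{1-\eps}$ for large $m$. Let
$C$ be the corresponding class.

We verify the assumption of Lemma~\ref{LemTwo}. For $x\in X$ let
$\hat x:=(1,x)\in\R^{4r+1}$. We set $\varphi(x,1):=\hat x\hat x^T$ and
$\varphi(x,-1):=0$. These are symmetric matrices, so $a=\binom{4r+2}2$. For a
realizable $D$ let $X_D:=\{x:D(x,1)>0\}$. The column space of $u=\E_D\varphi$
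is spanned by the vectors $\hat x$ with $x\in X_D$. Thus $u$ determines the
affine hull $F$ of $X_D$, which may be empty. We define $\psi_u$ in two cases,
with $b=4r+2$. Unused coordinates are zero, and $\psi_u:=0$ if $u$ does not
arise from a realizable distribution.

If $\dim F\le2r$, then the coordinates of $\psi_u$ are the indicators of the
examples $(x,1)$ with $x\in F\cap X$. There are at most $b$ of them
by~\eqref{EqEvasive}. Their averages determine $X_D$, and the hypothesis equal
to $1$ exactly on $X_D$ has error zero.

If $\dim F>2r$, we consider all $v\in X$ such that $\ip vx=t$ for every
$x\in F$. They lie in a flat of dimension at most $4r-\dim F<2r$, so there are
at most $b$ of them. The coordinates of $\psi_u$ are the indicators of
$c_v(x)\ne y$ for these $v$, and their averages are the errors of the concepts
$c_v$. A concept supporting $D$ is on this list. So one of the averages is
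zero, and we take the first concept for which this happens.

Lemma~\ref{LemTwo} now gives $\SCO(C)=O(r^3)=O(\eps^{-3})$.

For the second statement we start from $N$ points and $N$ lines in $\R^2$ with
$\Omega(N^{4/3})$ incidences (see~\cite[Section~4.2]{Mat02}). Every subset of
the incidences defines one concept for each line, and some choice gives sign
rank $\Omega(N^{1/3}/\log N)$; this is the class from~\cite{HHPTZ22}. We use
the same map $\varphi$, now with $a=6$. If $F$ is empty or a point, then
$X_D=F$. Otherwise $F$ is one of the $N$ lines, and it determines the concept
supporting $D$. So Lemma~\ref{LemTwo} applies with $b=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LemTwo}]
Let $\mathcal D$ be the compact set of realizable distributions. We call a
subset of $\mathcal D$ \emph{good} if one hypothesis has error less than
$\beta$ under all of its members. For a continuous map $\sigma$ from
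$\mathcal D$ to a Euclidean space and a hypothesis $h$, the set
$$
E_h(\sigma):=\sigma\bigl(\{D\in\mathcal D:\err_D(h)\ge\beta\}\bigr)
$$
is compact. The points with a preimage that is not good form the compact set
$\bigcap_hE_h(\sigma)$.

We first remove the discontinuity. Let $B:=\conv\varphi(Z)$ and $u_0\in B$. We
apply the last observation to $D\mapsto(\E_D\varphi,\E_D\psi_{u_0})$. By the
assumption, the projection of the compact set to $\R^a$ misses $u_0$. So $u_0$
has an open neighborhood $O(u_0)$ such that
\begin{equation}\label{EqGood}
\{D\in\mathcal D:\E_D\varphi=u,\ \E_D\psi_{u_0}=u'\}
\text{ is good for all }u\in O(u_0),\ u'\in\R^b .
\end{equation}

We take a triangulation of $\R^a$ of small mesh and its barycentric
subdivision. We color each vertex of the subdivision by the dimension of the
face whose barycenter it is. Distinct vertices of the same color have disjoint
open stars. Let $(\theta_\nu)$ be a smooth partition of unity subordinate to
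the open stars, and keep only the finitely many vertices $\nu$ whose open
stars meet $B$. If the mesh is small enough, the open star of each such $\nu$
lies in $O(u_\nu)$ for some $u_\nu\in B$. We define smooth maps
$\Psi_z\colon\R^a\to(\R^b)^{a+1}$ by
$$
\Psi_z(u):=\Bigl(\sum_{\nu\text{ of color }i}
\theta_\nu(u)\,\psi_{u_\nu}(z)\Bigr)_{i=0,\dots,a},
$$
and we set
$$
u_D:=\E_D\varphi,\qquad m_D(u):=\E_D\Psi_z(u),\qquad
\sigma(D):=(u_D,m_D(u_D)).
$$
The map $\sigma$ is continuous. For $u\in B$ there is $\nu$ with
$\theta_\nu(u)>0$, and the other functions of the same color vanish at $u$. So
if $u_D=u$, then $\sigma(D)$ determines $\E_D\psi_{u_\nu}$.
By~\eqref{EqGood}, every point has a good preimage under $\sigma$. Thus the
complements of the finitely many compact sets $E_h(\sigma)$ cover
$\R^{a+(a+1)b}$, and this cover has a Lebesgue number. Hence there is $\rho>0$
such that every closed ball of radius $\rho$ has a good preimage.

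It remains to find a convex loss whose near-minimizers are within $\rho$ of
$\sigma(D)$. Let $B'$ be a closed ball containing $\Psi_z(B)$ for all $z$. On
$W:=B\times B'$ we define
$$
f_z(u,w):=\Lambda|u-\varphi(z)|^2+|w-\Psi_z(u)|^2 .
$$
The Hessian of the second term is bounded on $W$, and its block corresponding
to $w$ is $2I$. The first term adds $2\Lambda I$ to the block corresponding to
$u$. Taking the Schur complement, we see that all $f_z$ are convex on $W$ if
$\Lambda$ is large. Moreover,
$$
f_D(u,w)=\Lambda|u-u_D|^2+|w-m_D(u)|^2+V_D(u)+\Lambda\,\E_D|\varphi-u_D|^2,
$$
where $V_D(u):=\E_D|\Psi_z(u)-m_D(u)|^2$. There is $\kappa$, independent of
$D$ and $\Lambda$, such that $m_D$ and $V_D$ are $\kappa$-Lipschitz on $B$.

Suppose that $f_D(u,w)\le\inf_Wf_D+\alpha$, and let $s:=|u-u_D|$. Comparing
$(u,w)$ with $\sigma(D)\in W$, we get
$$
\Lambda s^2+|w-m_D(u)|^2\le\alpha+\kappa s
\le\alpha+\frac{\Lambda s^2}2+\frac{\kappa^2}{2\Lambda}.
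$$
So if $\Lambda$ is large and $\alpha$ is small, independently of $D$, then
$$
|(u,w)-\sigma(D)|\le(1+\kappa)s+|w-m_D(u)|\le\rho .
$$
We let $h_{(u,w)}$ be a hypothesis witnessing that the ball of radius $\rho$
around $(u,w)$ has a good preimage. Then $\err_D(h_{(u,w)})<\beta$, as
required.
\end{proof}

\end{document}
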